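\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\La}{\Lambda}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Representation theory of $Skly_d$]{Representation theory of Sklyanin algebras of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

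\begin{abstract}
We classify the irreducible representations of the Sklyanin algebras of global dimension $d$ at points of finite order, for every $d\ge 3$ and in every characteristic, and we give the exact list of their dimensions. The answer is governed by the secant varieties of an isogenous elliptic normal curve. It extends the results of Walton, De Laet, Smith and Walton--Wang--Yakimov for $d=3,4$.
\end{abstract}

\maketitle

\section{Introduction}

The vacua of marginal deformations of the $N=4$ super Yang--Mills theory are described by representations of three-dimensional Sklyanin algebras \cite{BJL}. With this motivation, Walton \cite[Theorem 1.3]{Walton} studied the dimensions of their finite-dimensional irreducible representations ({\it irreps}). Such an algebra comes with a translation $\sigma$ of an elliptic curve. Walton showed that nontrivial irreps exist only if $n=|\sigma|$ is finite, that their dimension is $n$ if $3\nmid n$, and that it lies between $n/3$ and $n$ otherwise. In characteristic zero, De Laet \cite{DeLaet} and Walton--Wang--Yakimov \cite{WWY3} completed the classification: only $n$ and $n/3$ occur. These algebras are the first members of an infinite family, and we treat the whole family.

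\begin{definition}\label{def:Skl} \cite{OF89,TV} Let $k$ be an algebraically closed field, $E$ an elliptic curve over $k$, $\tau\in E$, and $\mc L$ an invertible sheaf of degree $d\ge3$. Put $V=H^0(E,\mc L)$, and regard $g\otimes f\in V\otimes V$ as the section $f(x)g(y)$ on $E\times E$. The {\it $d$-dimensional Sklyanin algebra}, denoted by $S=S_d(E,\tau)$ or $Skly_d$, is the quotient of $T(V)$ by the sections whose divisor is
\[
\{y=x+(d-2)\tau\}+\Delta ,
\]
where $\Delta$ is the pullback of an effective divisor on the symmetric square $E^{(2)}$ under $(x,y)\mapsto [x]+[y+2\tau]$.
\end{definition}

Over $\C$ these are the algebras $Q_{d,1}(E,\tau)$ of Odesskii and Feigin; the definitions are compared in \cite{CKS}. For $d=4$ and $k=\C$, the irreps were determined by Smith--Staniszkis \cite{SmithStaniszkis}, Smith \cite{Smith} and Walton--Wang--Yakimov \cite{WWY4}. For $d\ge5$ much less is known; see \cite[\S1.2]{CKS} and the questions in \cite{Rogalski}. The center at points of finite order was studied in \cite{OF95}, and the irreps for $d=5$, $|\tau|=2$ were found in \cite{DeLaet2}. Our main result is the following.

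\begin{theorem}\label{thm:main} (\S\ref{sec:periods}, Corollary \ref{cor:infinite})\\
(i) Let $|\tau|=\infty$. If $d\ne4$, then $Skly_d$ has no nontrivial irrep. If $d=4$, it has nontrivial irreps of every dimension.

\noindent (ii) Let $|\tau|=n<\infty$, and put
\[
s=\frac{n}{\gcd(n,d)},\qquad h=\frac{\gcd(n,d)}{\gcd(n,d,2)}.
\]
The dimensions of the nontrivial irreps of $Skly_d$ are precisely the following numbers:
\begin{enumerate}
\item[(a)] $s^{r-1}\lcm\bigl(h/c,\ n/\gcd(n,d-2r)\bigr)$, where $1\le r<d/2$ and $c\mid\gcd(h,r)$;
\item[(b)] for odd $d$, the numbers $m\,s^{(d-1)/2}$, where $m\mid h$;
\item[(c)] for even $d$, the numbers $j\,m\,s^{d/2-2}$, where $1\le j\le s$ and $m\mid h$, with $m=1$ if $d=4$.
\end{enumerate}
\end{theorem}

For instance, the dimensions are $4,10,20$ when $(d,n)=(5,10)$, and $5,10,15,20,25$ when $(d,n)=(6,5)$. The substance of the theorem is part (ii), from which (i) follows by specialization.

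Part (ii) comes from a classification of the {\it fat points} of $S$. A fat point of multiplicity $\mu$ and period $m$ gives a $k^\times$-family of irreps of dimension $m\mu$, and every nontrivial irrep arises in this way (\S\ref{sec:fat}). To state the classification we need some geometric data.

Write $\Sigma D$ for the sum of a divisor $D$ in the group law, and let $\lambda$ be the sum of any divisor of $\mc L$. Put $q=d\tau$, a point of order $s$, and $E'=E/\spn q$. A prime denotes the image in $E'$ of a point or divisor. Let $\mc L'$ be the invertible sheaf on $E'$ of degree $d$ and sum $\lambda'$, and put $N=H^0(E',\mc L')$, so that $E'\subset\PP(N^*)$. The {\it rank} of $[\xi]\in\PP(N^*)$ is the least degree of an effective divisor on $E'$ whose span contains $[\xi]$. It is at most $\lceil d/2\rceil$. Let $\mc D(\xi)$ be the set of such divisors of least degree. We call $\xi$ {\it special} if it has rank $d/2$ and $\mc D(\xi)$ is a pencil. Translation by $2\tau'$ generates a group $H$ of order $h$ acting on $\PP(N^*)$, and $o(\xi)$ denotes the size of the orbit of $[\xi]$. Finally, for even $d$ and $z\in E$, put
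\begin{equation}\label{eq:star}
z^*=\lambda+(d/2-1)q-z .
\end{equation}

\begin{theorem}\label{thm:fat} (Theorems \ref{thm:nonspecial} and \ref{thm:special}, Proposition \ref{prop:period}) Let $|\tau|<\infty$. Each fat point of $Skly_d$ lies over a unique point of $\PP(N^*)$. The fat points over a point $[\xi]$ of rank $r$ are as follows.
\begin{enumerate}
\item[(a)] If $2r<d$, there are exactly $s$, each of multiplicity $s^{r-1}$.
\item[(b)] If $2r=d+1$, there is exactly one, of multiplicity $s^{r-1}$.
\item[(c)] If $2r=d$ and $\xi$ is not special, there is one for each set $\{z,z^*\}$ such that $z'=\Sigma G$ for some $G\in\mc D(\xi)$. Each has multiplicity $s^{r-1}$.
\item[(d)] If $\xi$ is special, there is one for each of the $s$ points $z\in E$ with $z'=\Sigma G$, where $G\in\mc D(\xi)$. Its multiplicity is $j\,s^{r-2}$, where $z^*-z=jq$ and $1\le j\le s$.
\end{enumerate}
The period is $\lcm\bigl(o(\xi),|(d-2r)\tau|\bigr)$ in case (a), and $o(\xi)$ in the other cases.
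\end{theorem}

In particular, the gap in Walton's theorem closes in positive characteristic as well.

\begin{corollary}\label{cor:three} (\S\ref{sec:three}) Let $|\tau|=n<\infty$. Every nontrivial irrep of $Skly_3$ has dimension $n$ or $n/3$. If $3\mid n$, those of dimension $n/3$ form three $k^\times$-families when $\operatorname{char}k\neq3$, and one when $\operatorname{char}k=3$.
\end{corollary}

As Smith does for $d=4$ \cite{Smith}, we realize fat points as quotients of linear modules. We prove that these quotients are simple by induction on $d$. For this we replace $S$ by an algebra $\La$ on a cyclic quiver, in which the sections vanishing at a point of $E$ satisfy the relations of the corresponding algebra for $d-1$. On $\PP(N^*)$, this restriction is projection from a point of $E'$. Background is given in \S2. Non-special points are treated in \S3, special points and periods in \S4, and consequences in \S5.

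\section{Background material}

We discuss (1) the passage from fat points to irreps, (2) PI rings, (3) secant varieties, and (4) the algebra $\La$ and its linear modules. Modules are left modules. The one result on Sklyanin algebras that the classification takes from the literature is the following.

\begin{theorem}\label{thm:TV} (Tate--Van den Bergh) \cite{TV} The algebra $Skly_d$ is a noetherian domain of global dimension $d$, with Hilbert series $(1-t)^{-d}$.
\end{theorem}

\subsection{From fat points to irreps}\label{sec:fat}

Let $S$-qgr be the category of finitely generated graded $S$-modules modulo the finite-dimensional ones. A {\it fat point} is a simple object $F$ of $S$-qgr; we include point modules. Its {\it multiplicity} is the eventual value of $\dim_kF_i$, and its {\it period} is the least $m>0$ with $F(m)\cong F$. We will see that both exist when $|\tau|<\infty$. The next lemma is well known \cite{LeBruyn,Smith,DeLaet}. We include a proof valid in any characteristic.

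\begin{lemma}\label{lem:fat} Suppose that all fat points have a multiplicity and a period. Then each shift orbit of fat points, of multiplicity $\mu$ and period $m$, gives nontrivial irreps $W_c$ $(c\in k^\times)$ of dimension $m\mu$. Every nontrivial irrep is obtained exactly once.
\end{lemma}

\begin{proof}
For a module $W$, let $W[T]$ be the graded module on which $a\in S_i$ acts as $aT^i$. Fix an isomorphism $t:F\to F(m)$ and put $W_c=F_{\gg0}/(t-c)$. In $S$-qgr we have $W_c[T]\cong\bigoplus_{a\in\Z/m}F(a)$. The summands are pairwise non-isomorphic and are permuted cyclically by $T$. A submodule of $W_c$ gives a $T$-stable subobject, so $W_c$ is simple. It determines the orbit of $F$. It also determines $c$, as the scalar by which $t$ acts on the line $\Hom_{\rm qgr}(F,W_c[T])$.

Conversely, let $W$ be a nontrivial irrep. Then $W[T]$ is finitely generated with bounded Hilbert function, so it has a simple subobject $F$. The nonzero finite-dimensional space $\Hom_{\rm qgr}(F,W[T])$ consists of the $S$-linear maps $F_{\gg0}\to W$. An eigenvector for $t$ gives an isomorphism $W_c\to W$.
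\end{proof}

\subsection{Polynomial identity rings}

\begin{prop}\label{prop:BG} \cite[Proposition 3.1, Lemma 3.3]{BG} Let $A$ be a prime noetherian finitely generated $k$-algebra, module-finite over its center $Z(A)$. The largest dimension of a simple module is the PI degree of $A$. If a simple module has this dimension, then $A$ is Azumaya at its central character $\chi$, so no other simple module has central character $\chi$. If in addition $A$ has finite global dimension, then $\Spec Z(A)$ is smooth at $\chi$.
\end{prop}

\subsection{Secant varieties}

Here $\mc L'$ may have any degree $d\ge2$. For an effective divisor $G$ on $E'$, put $N(G)=H^0(\mc L'(-G))$ and $\spn G=N(G)^\perp\subset N^*$. We say that $G$ {\it spans} $\xi$ if $\xi\in\spn G$. The facts below are classical. The same strata describe the symplectic leaves of the semiclassical limit of $S$ \cite{CKS2}.

\begin{lemma}\label{lem:secant} Let $0\ne\xi\in N^*$ have rank $r$.
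\begin{enumerate}
\item[(a)] We have $r\le\lceil d/2\rceil$. If $\deg G\le d/2$ and $G$ spans $\xi$, but no proper subdivisor does, then $G\in\mc D(\xi)$.
\item[(b)] If $2r<d$, then $\mc D(\xi)$ has one element.
\item[(c)] If $2r=d+1$, then $\Sigma:\mc D(\xi)\to E'$ is bijective.
\item[(d)] If $2r=d$ and $\xi$ is not special, then $\mc D(\xi)=\{G_1,G_2\}$ with $G_1+G_2\in|\mc L'|$. Here $G_1=G_2$ if and only if $2G_1\in|\mc L'|$.
\item[(e)] The map $[\xi]\mapsto\mc D(\xi)$ is a bijection from the special points to the base point free pencils in the systems $|\mc M|$ with $\mc M^{2}\cong\mc L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two observations. First, if $H^1(\mc L'(-\lcm(G_1,G_2)))=0$, then
\[
N(G_1)+N(G_2)=N(\gcd(G_1,G_2)).
\]
This gives (b) and the second part of (a). It also shows, for $2r=d$, that any two distinct members of $\mc D(\xi)$ are disjoint with sum in $|\mc L'|$. Secondly, for an invertible sheaf $\mc M$ consider the pairing
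\[
H^0(\mc M)\times H^0(\mc L'\otimes\mc M^{-1})\to k,\qquad (a,b)\mapsto\xi(ab).
\]
A nonzero section lies in the left or right kernel exactly when its divisor spans $\xi$.

If $d$ is odd and $\deg\mc M=(d+1)/2$, the left kernel is nonzero. If moreover $2r=d+1$, the right kernel is zero, so the left kernel is a line. This proves (c), and (a) for odd $d$. For $d=2p$, extend $\xi$ to $H^0(\mc L'(y))$ for some point $y$. The divisors of degree $p+1$ spanning the extension form a complete family of positive dimension, so one of them contains $y$. Removing $y$ gives a divisor of degree $p$ spanning $\xi$.

Let $2r=d$. If two members of $\mc D(\xi)$ are linearly equivalent, then $\mc D(\xi)$ is a linear system of pairwise disjoint divisors. It is therefore a base point free pencil, and its class $\mc M$ satisfies $\mc M^2\cong\mc L'$. Otherwise $\mc D(\xi)$ has at most two members, and (d) follows because a square matrix with a left kernel has a right kernel.

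Finally, let $W\subset H^0(\mc M)$ be a base point free pencil with $\mc M^2\cong\mc L'$. Then $W\cdot H^0(\mc M)$ is a hyperplane in $N$, by the base point free pencil trick. The corresponding point has rank $d/2$: by the first observation, a minimal spanning divisor of smaller degree would lie in every member of the pencil. This proves (e).
\end{proof}

For $x\in E$, let $\xi_x$ be the restriction of $\xi$ to $H^0(\mc L'(-[x']))$. A divisor $G$ spans $\xi_x$ if and only if $G+[x']$ spans $\xi$. Hence
\begin{equation}\label{eq:proj}
\operatorname{rank}\xi_x=\begin{cases} r-1&\text{if $x'$ lies in a member of $\mc D(\xi)$,}\\ r&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The algebra $\La$ and its linear modules}

Let $q\in E$ have finite order $s$, let $\lambda\in E$, and let $d\ge1$. For $i\in\Z/s$, let $\mc L_i$ be an invertible sheaf of degree $d$ and sum $\lambda+2iq$. Put $V_i=H^0(\mc L_i)$ and $V_i(D)=H^0(\mc L_i(-D))$.

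\begin{definition} The algebra $\La$ is the path algebra with vertices $e_i$ $(i\in\Z/s)$ and with $V_i$ as the space of arrows from $i$ to $i+1$, modulo the following relations: the sections in $V_{i+1}\otimes V_i$ whose divisor is $\{y=x+q\}$ plus a pullback under $(x,y)\mapsto[x]+[y]\in E^{(2)}$.
\end{definition}

Suppose that $d\ge3$, and choose $\tau$ with $d\tau=q$. Identify $V$ with $V_i$ by $f\mapsto f(\,\cdot-2i\tau)$. This turns the relations of $S$ into those of $\La$. Thus a graded $S$-module is the same as a graded $\La$-module whose degree $i$ part lies at the vertex $i$. The category of all graded $\La$-modules is a product of $s$ copies of this one. By Theorem \ref{thm:TV}, $\La$ is a prime noetherian algebra of finite global dimension, $\La e_i$ has Hilbert series $(1-t)^{-d}$, and products of nonzero composable homogeneous elements are nonzero.

The last two properties also hold for $d\le2$. For $d=1$ there are no relations. For $d=2$, translation by $q$ gives an isomorphism $f\mapsto f^+$ from $V_i$ to $V_{i+1}$, and the relations are
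\begin{equation}\label{eq:two}
f^+g=g^+f\qquad(f,g\in V_i).
\end{equation}
Indeed, for a basis $f,g$ the difference has divisor $\{y=x+q\}$ plus a fiber of the sum map. So, after identifying the $V_i$ by $f\mapsto f^+$, products are computed in a polynomial ring in two variables.

For an effective divisor $D$ of degree at most $d-1$, let $\La^D$ be the algebra built from the sheaves $\mc L_i(-D)$. The divisor $D\times E+E\times D$ is a pullback from $E^{(2)}$, so the inclusions $V_i(D)\subset V_i$ induce a homomorphism $\La^D\to\La$. We write $\La^x$ for $\La^{[x]}$.

A vector $v$ in a $\La$-module has {\it type} $(i,D)$ if $v=e_iv$ and $V_i(D)v=0$. The universal module generated by such a vector is
\[
M_i(D)=\La e_i/\La V_i(D)\qquad(\deg D\le d-1).
\]
These are the linear modules of \cite{LS,Staniszkis,TV}. We prove the properties we need in the present notation.

\begin{lemma}\label{lem:linear} Let $\deg D\le d-2$, $x\in E$, and $f\in V_i(D)\setminus V_i(D+[x])$. If $v$ has type $(i,D+[x])$, then $fv$ has type $(i+1,D+[x+q])$. The resulting sequence
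\[
0\to M_{i+1}(D+[x+q])(-1)\to M_i(D+[x])\to M_i(D)\to0
\]
is exact. If $\deg B=p\le d-1$, then $M_i(B)$ has Hilbert series $(1-t)^{-p}$.
\end{lemma}

\begin{proof}
For the first statement we pass to $\La^D$ and assume $D=0$. The space $V_{i+1}([x+q])$ is spanned by its subspaces $V_{i+1}(C+[x+q])$, where $\deg C=d-2$ and $x\notin C$. In $\La^C$, an element of such a subspace is $g^+$ with $g\in V_i(C+[x])$. Changing $f$ by an element of $V_i([x])$, we may assume that $f\in V_i(C)$. Then $g^+fv=f^+gv=0$ by \eqref{eq:two}.

Thus the sequence exists and is right exact. By induction, the Hilbert series of $M_i(B)$ is coefficientwise at most $(1-t)^{-p}$. Equality holds for $p=d-1$, since then $V_i(B)$ is a line. Descending induction on $p$ now forces equality and exactness throughout.
\end{proof}

When $B=\sum_\alpha[u_\alpha]$ is reduced, choose $f_\alpha\in V_i(B-[u_\alpha])\setminus V_i(B)$. For $v$ of type $(i,B)$ and any $f\in V_i$,
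\begin{equation}\label{eq:expand}
fv=\sum_\alpha (f/f_\alpha)(u_\alpha)\,f_\alpha v ,
\end{equation}
and $f_\alpha v$ has type $(i+1,B-[u_\alpha]+[u_\alpha+q])$.

\section{Irreducible finite dimensional representations of $Skly_d$}

In this section we classify the fat points over non-special points. We construct a central polynomial subalgebra of $\La$ and reduce the linear modules at its maximal ideals. We then separate the resulting modules (Lemma \ref{lem:link}) and prove that they are simple (Proposition \ref{prop:simple}). The relation between the center and an isogenous curve goes back to \cite{AST,SmithTate,OF95}.

\medskip

\noindent{\it Notation.} For an effective divisor $C$ of degree $d-1$, let $y_i$ span $V_i(C)$, and put
\[
\nu_C=\Bigl(\sum_iy_i\Bigr)^s=\sum_i y_{i+s-1}\cdots y_{i+1}y_i .
\]
This element is well defined up to a scalar.

\begin{prop}\label{prop:center} The elements $\nu_C$ are central. Their span can be identified with $N=H^0(E',\mc L')$, in such a way that $\nu_C$ spans $N(C')$.
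\end{prop}

\begin{proof}
This is clear for $d=1$. For $d=2$ and $C=[x]$, compute in the polynomial ring $\Sym V_i$. There $y_{i+b}$ is the linear form vanishing at $x-bq$, so $y_{i+s}\cdots y_{i+1}$ and $y_{i+s-1}\cdots y_i$ are proportional. Hence $\nu_Cf=cf\nu_C$ for all $f\in V_i$, with $c$ independent of $f$. Taking $f=y_i$ gives $c=1$. For $d\ge3$ and $C$ reduced, $V_i$ is the sum of the spaces $V_i(C-[x])$ with $x\in C$. The case of the algebras $\La^{C-[x]}$ then shows that $\nu_C$ is central. By continuity this holds for all $C$.

A central element $\nu$ is determined by $\nu e_0$. Restrict sections on $E^s$ to the curve $u\mapsto(u,u+q,\dots,u+(s-1)q)$. This kills the relations, so it defines a linear map $\rho$ on $e_0\La_se_0$. We have $\dv y_b=C+[w+2bq]$, where $w=\lambda-\Sigma C$. So the divisor of $\rho(\nu_Ce_0)$ is the pullback of $C'+[w']\in|\mc L'|$. Thus $\rho$ maps the span of the $\nu_C$ onto $N$, and it remains to show that this span has dimension at most $d$. For $d=2$ this holds because $\rho$ is the injective map $\Sym^sV_0\to H^0(\mc L_0^{s})$.

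For $d\ge3$, take general points $u_1,\dots,u_d,x_1,\dots,x_{d-1}$. Let $B$ be a sum of $d-2$ of them, and let $u,\tilde u$ be two others. The elements $\nu_{B+[u]}$ and $\nu_{B+[\tilde u]}$ have independent images under $\rho$. By the case of $\La^B$, their span contains every $\nu_{B+[x]}$. We can therefore replace the points of $C=\sum[x_j]$, one at a time, by points $u_\alpha$ not yet used. It follows that $\nu_C$ lies in the span of the $d$ elements $\nu_{U-[u_\alpha]}$, where $U=\sum[u_\alpha]$. By continuity this holds for all $C$.
\end{proof}

The map $\La^D\to\La$ sends the corresponding space for $\La^D$ isomorphically onto $N(D')$. In particular, $N(D')$ annihilates $M_i(D)$.

\begin{lemma}\label{lem:free} If $\deg D=p\le d-1$, then $M_i(D)$ is free of rank $s^p$ over the polynomial ring $\Sym(N/N(D'))$. Moreover, $\La e_i$ is free of rank $s^d$ over $\Sym N$.
\end{lemma}

\begin{proof}
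By the Hilbert series, it suffices to find $s^p$, respectively $s^d$, generators. We use induction on $p$, the case $p=0$ being clear. Write $D=D_1+[x]$, and choose $C\ge D_1$ with $\nu_C\notin N(D')$. Then $y_{i+b}\notin V_{i+b}(D_1+[x+bq])$. Let $v_0$ be the generator of $M=M_i(D)$, and put $v_{b+1}=y_{i+b}v_b$. Lemma \ref{lem:linear} gives
\begin{equation}\label{eq:chain}
\La v_b/\La v_{b+1}\cong M_{i+b}(D_1),\qquad V_{i+b}(D_1)v_b=kv_{b+1},\qquad v_{b+s}=\nu_Cv_b .
\end{equation}
So $M/\nu_CM$ has a filtration by $s$ modules with $s^{p-1}$ generators each, and the graded Nakayama lemma applies. In the same way, $\La e_i/\nu_C\La e_i$ has a filtration by the $s$ modules $M_{i+b}(C)$.
\end{proof}

\noindent{\it Notation.} For $\xi\in N^*$, let $\La(\xi)$ be the finite-dimensional algebra obtained by setting $\nu=\xi(\nu)$ for all $\nu\in N$. For $\xi\in\spn{D'}$, put $M_i(D,\xi)=\La(\xi)\otimes_\La M_i(D)$. Let
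\[
Y_p=\{(D,\xi)\mid D\in E^{(p)},\ \xi\in\spn{D'}\}\qquad(p\le d-1).
\]

The variety $Y_p$ is a vector bundle over $E^{(p)}$, so it is smooth and irreducible. The modules $M_i(D,\xi)$ are the fibers of a coherent sheaf of $\La$-modules on $Y_p$. They all have dimension $s^p$, so this sheaf is a vector bundle. In a vector bundle of modules, the existence of a nonzero vector of type $(i,B)$ is a closed condition on the pair (point of the base, $B$).

If $\xi\ne0$, some $\nu_C$ acts invertibly on every $\La(\xi)$-module $W$, so all the spaces $e_iW$ have the same dimension.

\begin{lemma}\label{lem:translate} Fix a representative $\xi$ of each point of $\PP(N^*)$. Then $W\mapsto\bigoplus_{i\ge0}e_iW$ is a bijection from the simple modules over the algebras $\La(\xi)$ to the fat points of $S$. The multiplicity is $(\dim_kW)/s$.
\end{lemma}

\begin{proof}
A fat point $F$ is a finitely generated graded $\Sym N$-module. Let $I$ be the ideal of a point $[\xi]$ of its support. Since $F/IF$ is nonzero in $S$-qgr, $I$ annihilates $F$ in high degree. On any finitely generated graded module with this property, an element $\nu\in N$ with $\xi(\nu)=1$ acts bijectively in high degree. Identifying the degrees $i$ and $i+s$ by $\nu$ gives a functor inverse to the stated one.
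\end{proof}

From now on, $d\ge2$ and $0\ne\xi\in N^*$ has rank $r$.

\begin{lemma}\label{lem:type} (a) Let $W\ne0$ be a $\La(\xi)$-module and $\deg D\le d-1$. Then $W$ has a nonzero vector of type $(i,D)$ for some $i$ if and only if $D'$ spans $\xi$.

\noindent(b) If $D'\in\mc D(\xi)$, then $M_i(D,\xi)$ depends, up to isomorphism, only on $G=D'$ and on the {\rm label} $z=\Sigma D-iq$.
\end{lemma}

\begin{proof}
(a) A vector of type $(i,D)$ is killed by $N(D')$. Conversely, if $D'$ spans $\xi$, then $\La^D$ acts on $W$ through the finite-dimensional graded algebra $\La^D(0)$. So some nonzero vector is killed by all arrows of $\La^D$.

(b) No proper subdivisor of $D'$ spans $\xi$. For $x\in D$, Lemma \ref{lem:linear} therefore gives a surjection $M_{i+1}(D-[x]+[x+q],\xi)\to M_i(D,\xi)$, which is bijective by dimension. These moves preserve the label, and they connect any two lifts of $G$. The lift and the label together determine $i$.
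\end{proof}

We denote the module in (b) by $M(G,z)$. It is defined for $G\in\mc D(\xi)$ and $z'=\Sigma G$, and it has dimension $s^r$. By (a),
\begin{equation}\label{eq:exhaust}
\text{for fixed $G$, every simple $\La(\xi)$-module is a quotient of some $M(G,z)$.}
\end{equation}
The next lemma plays the role that the central quadratic elements play for $d=4$ \cite{LS}.

\begin{lemma}\label{lem:link} Let $2r\le d$. Suppose that a nonzero quotient of $M(\tilde G,\tilde z)$ is a subquotient of $M(G,z)$. Then $\tilde z=z$, or else $2r=d$ and $\tilde z=z^*$.
\end{lemma}

\begin{proof}
Regard $V_{r-1}\otimes\dots\otimes V_0$ as a space of sections on $E^r$, the variable $x_j$ belonging to $V_{j-1}$. Consider the divisor
\[
\Theta=\sum_{j<l}\{x_l=x_j+q\}+\{x_1+\dots+x_r=z\}.
\]
We first show that a section $\psi$ vanishing on $\Theta$ annihilates $M_0(D)$ whenever $\deg D=r$ and $\Sigma D=z$. Each graded piece of $M_0(D)$ forms a vector bundle as $D$ varies, so we may assume that $D'$ is reduced. By \eqref{eq:expand}, $e_0M_0(D)$ is spanned by vectors $v$ of type $(0,B)$ with $B'=D'$ and $\Sigma B=z$. Expand $\psi v$ by applying \eqref{eq:expand} $r$ times. Each coefficient is a value $\psi(x_1,\dots,x_r)$, where at step $j$ we select a point $x_j$ of the current divisor and move it by $q$. If some point of $B$ is selected twice, then $x_l=x_j+q$ for some $j<l$. Otherwise $\sum x_j=z$. So $\psi v=0$.

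Now suppose that $\tilde z\ne z$, and also that $\tilde z\neq z^*$ if $2r=d$. It suffices to find such a $\psi$ for which $\psi M(\tilde G,\tilde z)$ contains a generator of $M(\tilde G,\tilde z)$. Lift $\tilde G$ to $\sum[u_j]$ with $\sum u_j=\tilde z$.

On every line parallel to the $j$th axis, $\mc O(\Theta)$ has degree $r$ and sum $z+(2j-1-r)q$. By the seesaw principle, $\mc O(\Theta)\cong\mc K_1\boxtimes\dots\boxtimes\mc K_r$, where $\mc K_j$ has this degree and sum. Choose $a_j\in H^0(\mc L_{j-1}\otimes\mc K_j^{-1})$ with
\[
\dv a_j=[u_{j+1}]+\dots+[u_r]+J_j,\qquad u_j\notin J_j .
\]
Here $J_j$ is effective of degree $d-2r+j$, and the choice is possible when this degree is at least $2$. In the remaining case $d=2r$, $j=1$, the divisor is forced to be $J_1=[u_1+z^*-\tilde z]$, and the condition holds again. Let $\psi$ be the product of $\prod a_j(x_j)$ and the section with divisor $\Theta$.

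Put $B_j=[u_1+q]+\dots+[u_j+q]+[u_{j+1}]+\dots+[u_r]$. Let $v_0$ be the generator of $M_0(B_0,\xi)=M(\tilde G,\tilde z)$, and put $v_j=f_jv_{j-1}$, where
\[
f_j\in V_{j-1}(B_{j-1}-[u_j])\setminus V_{j-1}(B_{j-1}).
\]
Then $v_j$ has type $(j,B_j)$, and it generates the module by the proof of Lemma \ref{lem:type}(b). We show by induction that $\psi v_0=\psi_jv_j$ for $j<r$, where $\psi_j$ is a section in $x_{j+1},\dots,x_r$ with divisor
\begin{multline*}
\sum_{j<l<m}\{x_m=x_l+q\}+\{u_1+\dots+u_j+x_{j+1}+\dots+x_r=z\}\\
+\sum_{l>j}{\rm pr}_l^*\bigl([u_1+q]+\dots+[u_j+q]+\dv a_l\bigr).
\end{multline*}
We start with $\psi_0=\psi$. The section $\psi_{j-1}$ vanishes on ${\rm pr}_j^*(B_{j-1}-[u_j])$, and $fv_{j-1}=(f/f_j)(u_j)\,v_j$ for $f\in V_{j-1}(B_{j-1}-[u_j])$. So we may take $\psi_j$ to be the restriction of $\psi_{j-1}/f_j(x_j)$ to $x_j=u_j$. Since $u_j\notin J_j$, it has the stated divisor. For $j=r$ the same step gives a scalar $\psi_r$, which is nonzero because $u_r\notin J_r$ and $\tilde z\ne z$. Hence $\psi v_0=\psi_rv_r$ is a generator.
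\end{proof}

\begin{prop}\label{prop:simple} If $\xi$ is not special, then every nonzero $\La(\xi)$-module has dimension at least $s^r$. Hence all the modules $M(G,z)$ are simple.
\end{prop}

\begin{proof}
For $r=1$ this holds because all vertex spaces have the same dimension. This covers $d=2$. Let $r\ge2$ and use induction on $d$. A $\La(\xi)$-module restricts to a $\La^x(\xi_x)$-module for each $x\in E$.

Suppose that $2r\le d$, so that $\mc D(\xi)$ is finite. Choose $x$ with $x'$ in no member of $\mc D(\xi)$. If $2r=d-1$, require also that $2G+[x']\notin|\mc L'|$ for the unique $G\in\mc D(\xi)$. By \eqref{eq:proj}, $\xi_x$ has rank $r$. It is not special, so induction applies.

Suppose that $2r=d+1$, and let $W$ be a simple $\La(\xi)$-module. The set of $D\in E^{(r)}$ such that $W$ has a nonzero vector of type $(0,D)$ is closed. Its image under $\Sigma$ is therefore closed in $E$. The image is infinite by \eqref{eq:exhaust} and Lemma \ref{lem:secant}(c), so it is all of $E$. Since $G\in\mc D(\xi)$ is determined by $\Sigma G$, we conclude that
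\begin{equation}\label{eq:every}
\text{$W$ is a quotient of every $M(G,z)$.}
\end{equation}

There exist $G\in\mc D(\xi)$ and $x'\in G$ with $x'\ne2\Sigma G-\lambda'$. Otherwise $y=r(2y-\lambda')$ would hold for all $y\in E'$, which is absurd. Lift $G$ to $D=D_1+[x]$. Then $\xi_x$ has rank $r-1=(d-1)/2$, with $D_1'\in\mc D(\xi_x)$ and $2D_1'\notin|\mc L'(-[x'])|$. So $\xi_x$ is not special, and by induction the $\La^x$-modules $M_i(D_1,\xi_x)$, $i\in\Z/s$, are simple. Their labels are distinct and lie over $\Sigma D_1'$, while the involution \eqref{eq:star} for $\La^x$ moves this fiber to a different one. By Lemma \ref{lem:link}, they are pairwise non-isomorphic. By \eqref{eq:every}, $W$ has a nonzero vector of type $(i,D)$ for every $i$, so it contains all $s$ of them. Hence $\dim_kW\ge s\cdot s^{r-1}$.
\end{proof}

\begin{lemma}\label{lem:reflect} If $2r=d$, then for each $M(G,z)$ there is a nonzero homomorphism $M(\tilde G,z^*)\to M(G,z)$ for some $\tilde G\in\mc D(\xi)$.
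\end{lemma}

\begin{proof}
Consider the $(D,\eta)\in Y_r$ such that $M_0(D,\eta)$ has a nonzero vector of type $(0,B)$ for some $B\in E^{(r)}$ with $\Sigma B=(\Sigma D)^*$. They form a closed set, because $E^{(r)}$ is complete. It suffices to show that this set contains a general point. For such a point, $\mc D(\eta)=\{D',G_2\}$ with $\Sigma G_2\ne\Sigma D'$. By Lemma \ref{lem:type}, $M_0(D,\eta)$ has a nonzero vector of type $(0,B)$ with $B'=G_2$. Since $\Sigma B\ne\Sigma D$, Lemma \ref{lem:link} gives $\Sigma B=(\Sigma D)^*$.
\end{proof}

\begin{theorem}\label{thm:nonspecial} If $\xi$ is not special, then the simple $\La(\xi)$-modules are the modules $M(G,z)$, of dimension $s^r$. For $2r<d$ they are pairwise non-isomorphic, and for $2r=d+1$ they are all isomorphic. For $2r=d$, we have $M(G,z)\cong M(\tilde G,\tilde z)$ if and only if $\tilde z\in\{z,z^*\}$.
\end{theorem}

\begin{proof}
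By Lemma \ref{lem:secant}, $z$ determines $G$. The first statement follows from \eqref{eq:exhaust} and Proposition \ref{prop:simple}. The others follow from Lemma \ref{lem:link}, \eqref{eq:every} and Lemma \ref{lem:reflect}.
\end{proof}

\section{Irreducible representations of $Skly_d$ of intermediate dimension}

Over points of a given rank, irreps of smaller dimension arise in two ways: the modules $M(G,z)$ can be reducible, and the period of a fat point can drop. We treat these in turn.

\subsection{Special points}

\begin{theorem}\label{thm:special} Let $\xi$ be special, so that $d=2r\ge4$. Each $M(G,z)$ has a unique simple quotient $F(z)$, which does not depend on $G\in\mc D(\xi)$. The $s$ modules $F(z)$ are pairwise non-isomorphic, and they are all the simple $\La(\xi)$-modules. If $z^*-z=jq$ with $1\le j\le s$, then $\dim_kF(z)=j\,s^{r-1}$.
\end{theorem}

\begin{proof}
The integer $j$ exists because $2\Sigma G=\lambda'$. We establish three claims.

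\begin{claim}\label{claim1} Let $(D,\eta)\in Y_r$ with $D=D_1+[x]$. There are $\La^x$-submodules
\[
M_i(D,\eta)=U_1\supset\dots\supset U_s\supset U_{s+1}=0
\]
such that $U_b/U_{b+1}$ has dimension $s^{r-1}$ and receives a nonzero map from the $\La^x$-module $M_{i+b}(D_1,\eta_x)$.
\end{claim}

\begin{claim}\label{claim2} The module $M(G,z)$ has a unique simple quotient $F(G,z)$, and it is simple if $j=s$. If it is not simple, then it has two non-isomorphic composition factors $F(G,z)$ and $F(G,z^*)$, of dimensions $js^{r-1}$ and $(s-j)s^{r-1}$.
\end{claim}

\begin{claim}\label{claim3} If $j<s$, then $M(G,z)$ is not simple.
\end{claim}

\noindent{\it Proof of Claim \ref{claim1}:} Fix $x$. Since flag varieties are complete, the assertion is a closed condition on $(D_1,\eta)$. These pairs form an irreducible variety, so we may assume that $D'$ is reduced and $\eta\notin\spn{D_1'}$.

If $B'=D_1'$, then $x\notin B$ and $V_m=V_m([x])+V_m(B)$. So $V_mv=V_m([x])v$ for every $v$ of type $(m,B)$. By \eqref{eq:expand} and induction on the degree, the generator of each $\La$-module $M_m(D_1)$ generates it over $\La^x$.

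Choose $C\ge D_1$ with $\eta(\nu_C)\ne0$, and take the vectors $v_b$ of \eqref{eq:chain}. It follows that $M_i(D)=\sum_{b\ge0}\La^xv_b$. In $M_i(D,\eta)$, the vector $v_{b+s}$ is a nonzero multiple of $v_b$. Hence the submodules $U_b=\La^xv_b+\dots+\La^xv_s$ satisfy $U_1=M_i(D,\eta)$. By \eqref{eq:chain}, and since $v_s$ has type $(i,D)$, we have $V_{i+b}(D)v_b\subset U_{b+1}$ for $1\le b\le s$. So $U_b/U_{b+1}$ is a quotient of $M_{i+b}(D_1,\eta_x)$. Comparing dimensions, they are equal.

\medskip

\noindent{\it Proof of Claim \ref{claim2}:} Lift $G$ to $D=D_1+[x]$ with $\Sigma D=z$, and put $M=M_0(D,\xi)$. By \eqref{eq:proj}, $\xi_x$ has rank $r-1<(d-1)/2$. By Theorem \ref{thm:nonspecial}, the $\La^x$-modules $P_b=M_b(D_1,\xi_x)$, $1\le b\le s$, are simple and pairwise non-isomorphic. So $U_b/U_{b+1}\cong P_b$, and $M$ is multiplicity free over $\La^x$.

The generator of $M$ generates a copy of $P_s$ over $\La^x$. Hence a $\La$-submodule of $M$ is proper exactly when $P_s$ is not among its $\La^x$-composition factors. So there is a unique maximal submodule $K$, and we put $F(G,z)=M/K$.

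Suppose that $P_b$ is a $\La^x$-submodule of $K$. Then $b\ne s$, and $K$ has a nonzero vector of type $(b,D)$. This gives a nonzero map $M(G,z-bq)\to K$. By Lemma \ref{lem:link}, $z-bq=z^*$, that is, $b=s-j$. In particular $K=0$ if $j=s$. In general it follows that $K\cap U_{s-j+1}=0$, so
\begin{equation}\label{eq:bound}
\dim_kF(G,z)\ge j\,s^{r-1}.
\end{equation}
If $K\ne0$, the map above shows that $F(G,z^*)$ is a composition factor of $K$. By \eqref{eq:bound} applied to $z^*$, it has dimension at least $(s-j)s^{r-1}$. Since $\dim_kM=s^r$, both bounds are equalities. The two factors are not isomorphic, because $M$ is multiplicity free over $\La^x$.

\medskip

\noindent{\it Proof of Claim \ref{claim3}:} Let $X=\Spec Z(\La)$. It is a variety of dimension $d$, finite over $N^*$. The modules $M_i(D,\eta)$ are simple for general $(D,\eta)\in Y_r$, so $Z(\La)$ acts on all of them by scalars. This defines morphisms $c_i:Y_r\to X$ over $N^*$.

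For a fixed label $w$, the central character of $M(G,w)$ takes finitely many values as $G$ varies in the pencil $\mc D(\xi)$. Each level set is the image of a closed subset of $E^{(r)}$, so it is closed. Hence this character does not depend on $G$. By Lemma \ref{lem:reflect}, it is the same point $\chi\in X$ for $w=z$ and $w=z^*$.

Suppose that $M(G,z)$ is simple. By \eqref{eq:exhaust} and Lemma \ref{lem:secant}(a), no simple $\La$-module has dimension greater than $s^r$. By Proposition \ref{prop:BG}, $X$ is smooth at $\chi$. We show that $X\to N^*$ is \'etale there.

Let $\tilde G\in\mc D(\xi)$. Lift it to a divisor $D$ whose support maps injectively to $E'$, and choose $i$ with $\Sigma D-iq=z$. Then $c_i(D,\xi)=\chi$, and $E^{(r)}\to E'^{(r)}$ is \'etale at $D$. Consider a point of multiplicity $m$ in $\tilde G$, with local parameter $t$ and a trivialization of $\mc L'$. Its contribution to a nearby divisor is given by a monic polynomial $a(t)$ of degree $m$. Its contribution to a functional spanned by that divisor is $f\mapsto\operatorname{Res}(fb\,dt/a)$, with $\deg b<m$. At $(D,\xi)$ we have $a=t^m$, and $b(0)\ne0$ because no proper subdivisor of $\tilde G$ spans $\xi$. The first order variations are
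\[
f\mapsto\operatorname{Res}\bigl(f\,(\dot b\,t^m-b\,\dot a)\,dt/t^{2m}\bigr),\qquad\deg\dot a,\ \deg\dot b<m .
\]
These are all the functionals on $k[t]/(t^{2m})$. So the image of the differential of $Y_r\to N^*$ at $(D,\xi)$ is $\spn{2\tilde G}$, which is a hyperplane because $2\tilde G\in|\mc L'|$. Two members of the pencil give different hyperplanes. Hence the differential of $X\to N^*$ at $\chi$ is surjective, and the map is \'etale at $\chi$.

The morphisms $c_i$ and $c_{i-j}$ both send $(D,\xi)$ to $\chi$, and they lift the same map to $N^*$. They therefore agree near $(D,\xi)$, and so on the irreducible variety $Y_r$. But at a general point of $Y_r$, the corresponding modules are non-isomorphic simple modules of dimension $s^r$, by Theorem \ref{thm:nonspecial}. This contradicts Proposition \ref{prop:BG}, and the claim follows.

\medskip

By the claims, Lemma \ref{lem:link} and \eqref{eq:exhaust}, for each $G$ the modules $F(G,z)$ form an irredundant list of the simple $\La(\xi)$-modules, with the stated dimensions. Fix a simple module $W$. The pencil is the disjoint union over $z$ of the sets $\{G\mid F(G,z)\cong W\}$. Each is closed, being the image of the set of $D\in E^{(r)}$ such that $\Sigma D=z$ and $W$ has a nonzero vector of type $(0,D)$. So one of them is the whole pencil, and $F(G,z)$ does not depend on $G$.
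\end{proof}

\subsection{Periods}\label{sec:periods}

We return to $S$, with $d\ge3$ and $|\tau|=n$. The point $\tau'$ has order $\gcd(n,d)$, so $H=\spn{2\tau'}$ has order $h$. The following proposition, with Lemma \ref{lem:translate} and Theorems \ref{thm:nonspecial} and \ref{thm:special}, completes the proof of Theorem \ref{thm:fat}.

\begin{prop}\label{prop:period} A fat point $F$ over $[\xi]$ has period $\lcm(o(\xi),|(d-2r)\tau|)$ if $2r\le d$, and period $o(\xi)$ if $2r=d+1$.
\end{prop}

\begin{proof}
Recall that $V$ is identified with $V_i$ by translation through $2i\tau$. So a vector of type $(i+1,D)$ in $F$ is a vector of type $(i,\tilde D)$ in $F(1)$, where $\tilde D$ is the translate of $D$ by $-2\tau$. A point of $\PP(N^*)$ is determined by the divisors of degree $d-1$ that span it. By Lemma \ref{lem:type}(a), $F(1)$ therefore lies over the translate of $[\xi]$ by $-2\tau'$. This settles the case $2r=d+1$.

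If $2r\le d$, then $F$ is determined by $[\xi]$ and by the set of labels $z$ for which it comes from a quotient of some $M(G,z)$. For $2r<d$ this set is a single point. When $\deg D=r$,
\[
\Sigma\tilde D-iq=\bigl(\Sigma D-(i+1)q\bigr)+(d-2r)\tau .
\]
So the shift adds $(d-2r)\tau$ to the labels, and the result follows.
\end{proof}

It remains to find the values of $o(\xi)$. For $c\mid h$, let $H_c$ be the subgroup of $H$ of order $c$.

\begin{lemma}\label{lem:stab} Let $c\mid h$.
\begin{enumerate}
\item[(a)] For $r<d/2$, a point of rank $r$ with stabilizer $H_c$ exists if and only if $c\mid r$.
\item[(b)] For odd $d$, there is a point of rank $(d+1)/2$ with stabilizer $H_c$.
\item[(c)] For even $d\ge6$ and $\mc M^2\cong\mc L'$, there is a special point with stabilizer $H_c$ whose pencil lies in $|\mc M|$. For $d=4$, every special point is fixed by $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
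Let $g$ generate $H_c$. Suppose that $\mc M$ has degree $m$ divisible by $h$. The $H_c$-fixed members of $|\mc M|$ are pullbacks from $E'/H_c$, so they form a nonempty finite union of linear spaces of dimension $m/c-1$. The same holds in the dual projective space, since a matrix and its transpose have eigenspaces of the same dimensions. By dimension, a general point of any of these linear spaces has stabilizer exactly $H_c$.

(a) The stabilizer of $[\xi]$ preserves the unique $G\in\mc D(\xi)$ and acts freely on $E'$, so $c\mid r$. Conversely, if $c\mid r$, take a reduced divisor $G$ of degree $r$ with stabilizer $H_c$. Lift $g$ to an operator on $N^*$ with $g^c=1$. It permutes the coordinate lines of $\spn G$ freely, so it fixes a vector $\xi$ with all coordinates nonzero. By Lemma \ref{lem:secant}, $\mc D(\xi)=\{G\}$. Hence $[\xi]$ has rank $r$ and stabilizer $H_c$.

(b) The $H_c$-invariant divisors $G$ of degree $r<d/2$ form a family of dimension at most $r/c$. Since $H_c$ permutes the support of $G$ freely, the eigenspaces of $g$ in $\spn G$ have dimension at most $r/c$. So the fixed points of rank $r$ form a set of dimension at most $2r/c-1<d/c-1$. A general fixed point therefore has rank $(d+1)/2$.

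(c) Note that $h\mid d/2$. By Lemma \ref{lem:secant}(e), we may work with base point free pencils in $|\mc M|$. If $d=4$, the only pencil is $|\mc M|$. Let $d\ge6$. Then $H$ acts faithfully on the Grassmannian of pencils, so a general pencil settles the case $c=1$.

Let $c\ge2$. Consider the rational functions with at most simple poles on $H_c$ and no others, and take an eigenvector of $g$ on this space modulo constants. This gives a nonconstant function $\phi_0$ with $\phi_0(x+g)=a\phi_0(x)+b$. It has a pole at every point of $H_c$. Moreover $(a,b)\ne(1,0)$, since $E'/H_c$ has no function of degree one. Choose a reduced $G\in|\mc M|$ with stabilizer $H_c$, and representatives $x_l$ of its $H_c$-orbits. Put
\[
\phi(x)=\sum_lt_l\,\phi_0(x-x_l),\qquad\text{where all }t_l\ne0\text{ and }\textstyle\sum_l t_l\ne0 .
\]
The fibers of $\phi$ form a base point free pencil containing $G$, on which $g$ acts nontrivially. The stabilizer of this pencil is cyclic, and $g$ is a power of its generator. An element of $PGL_2(k)$ has the same fixed points as any of its nontrivial powers. So the generator fixes $G$, and the stabilizer is $H_c$.
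\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Lemma \ref{lem:fat}, we must list the products of multiplicity and period in Theorem \ref{thm:fat}. By Lemma \ref{lem:stab}(a) and (b), the points of rank $r<d/2$ give exactly the numbers (a), and those of rank $(d+1)/2$ give exactly the numbers (b).

Let $d$ be even. Since $E(k)$ is divisible, for each $1\le j\le s$ there is a $z$ with $z^*-z=jq$. The sheaf $\mc M$ of degree $d/2$ and sum $z'$ satisfies $\mc M^2\cong\mc L'$. By Lemma \ref{lem:stab}(c), the special points give exactly the numbers (c). The other points of rank $d/2$ give dimensions $o(\xi)s^{d/2-1}$. For $d\ge6$ these occur in (c), with $j=s$. For $d=4$ we have $h\le2$, so they equal $s$ or $sh$. The first occurs in (c). The second equals $|2\tau|$, which occurs in (a).
\end{proof}

\section{Further results}

\subsection{Points of infinite order}

Since Theorem \ref{thm:main}(ii) holds in all characteristics, it also determines the dimensions at points of infinite order. For $d=3$ and $d=4$ this recovers results of \cite{Walton} and \cite{SmithStaniszkis}.

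\begin{corollary}\label{cor:infinite} Let $|\tau|=\infty$ and $m\ge1$. Then $Skly_d$ has a nontrivial irrep of dimension $m$ if and only if $d=4$.
\end{corollary}

\begin{proof}
Choose a finitely generated subring $R\subset k$ over which $E$, $\tau$ and $\mc L$ are defined. The relations of $S$ are given by the sections of an invertible sheaf on $E^{(2)}$. After enlarging $R$, we may assume that they are defined over $R$, compatibly with base change. Consider the points of $\Spec R$ at which the geometric fiber has a nontrivial irrep of dimension $m$. They form a constructible set by Chevalley's theorem. So the answer at the generic point agrees with the answer on a nonempty open set.

At closed points the residue field is finite, so $\tau$ has finite order $n$. Every nonempty open set contains closed points with $n>dm$, and there $s>m$. If $d\ne4$, every number in Theorem \ref{thm:main}(ii) is at least $n/d>m$. If $d=4$, then $m$ occurs in (c).
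\end{proof}

\subsection{Three-dimensional Sklyanin algebras}\label{sec:three}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Here $h=\gcd(n,3)$ and $n=sh$. The points of rank one are the points of $E'$, and they give dimension $n$. A point of rank two gives dimension $s\cdot o(\xi)$. This is $n$, unless $3\mid n$ and $[\xi]$ is fixed by $H$, in which case it is $n/3$.

Let $3\mid n$. No fixed point lies on $E'$, so each gives one family of dimension $n/3$. As in Lemma \ref{lem:stab}, the fixed points are as many as the sheaves of degree one on $E'/H$ that pull back to $\mc L'$. This is the number of $k$-points in the kernel of the isogeny dual to $E'\to E'/H$. It is three if $\operatorname{char}k\ne3$. In characteristic $3$ the dual isogeny is inseparable, and the number is one.
\end{proof}

\end{document}
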